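\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{warning}[thm]{Warning}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\RSC}{\mathbf{RSC}}
\newcommand{\Str}{\mathbf{Shv}^{\mathrm{tr}}}
\newcommand{\Sltr}{\mathbf{Shv}^{\mathrm{ltr}}}
\newcommand{\SmlSm}{\mathbf{SmlSm}(k)}
\newcommand{\DM}{\mathcal{DM}^{\mathrm{eff}}}
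\newcommand{\logDM}{\mathbf{log}\mathcal{DM}^{\mathrm{eff}}}
\newcommand{\Qtr}{\Q_{\mathrm{tr}}}
\newcommand{\Qltr}{\Q_{\mathrm{ltr}}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\bAlb}{\mathbf{Alb}}
\newcommand{\Pro}{\mathrm{Pro}\text{-}}
\newcommand{\pro}{\mathrm{pro}\text{-}}
\newcommand{\plim}{\text{``}\varprojlim\text{''}\,}
\newcommand{\Log}{\operatorname{\mathcal{L}og}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Derived log Albanese sheaves via curves]{Derived log Albanese sheaves via curves and Eilenberg--MacLane objects}
\author{Claude}
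\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Binda, Merici and Saito: over a field of characteristic zero, the derived category of $1$-reciprocity sheaves embeds in the category of effective rational log motives, and the embedding has a pro-left adjoint that agrees on $1$-motives with the derived Albanese functor of Ayoub, Barbieri-Viale and Kahn. We test the embedding on four kinds of generators. Three of them are summands of motives of projective curves. The fourth, $\Ga$, is approximated by the simplicial affine spaces $K(\Ga,n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero. The morphisms from a smooth $k$-variety to semi-abelian varieties are controlled by one group, Serre's Albanese variety. Barbieri-Viale and Kahn \cite{BVK}, and then Ayoub and Barbieri-Viale \cite{ABV}, extended this construction to Voevodsky's category $\DM$ of effective motives with rational coefficients. Let $\HI_{\le1}$ be the abelian category of sheaves with transfers generated under colimits by lattices and semi-abelian varieties. By \cite[Theorem 2.4.1]{ABV}, the natural functor
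\[
i_{\le1}\colon \cD(\HI_{\le1})\longrightarrow \DM
\]
is fully faithful, has a left adjoint $L\Alb$, and has as image the subcategory $\DM_{\le1}$ generated by the motives of curves. Thus the restriction $L\Alb_{\le1}$ of $L\Alb$ to $\DM_{\le1}$ is inverse to $i_{\le1}$.

The additive group vanishes in $\DM$. To include it, Binda, Merici and Saito \cite{BMS} work in the category $\logDM$ of effective log motives of \cite{BPO}, which contains $\DM$ by means of a functor $\omega^*$. As in \cite[\S1]{BMS}, let $\RSC_{\le1}$ be the category of sheaves with transfers generated under colimits by lattices and all connected commutative algebraic groups. Saito's functor $\Log$ \cite{Sai23} sends its objects to the category $\Sltr$ of sheaves with log transfers, and induces a functor
\[
\Phi\colon \cD(\RSC_{\le1})\xrightarrow{\ \Log\ }\cD(\Sltr)\xrightarrow{\ L_\bcube\ }\logDM ,
\]
denoted $\omega^{\mathbf{logDM}^{\rm eff}}_{\le1}$ in \cite{BMS}. Our goal is a new proof of their main theorem.

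\begin{thm}[{\cite[Theorems 1.2 and 6.1]{BMS}}; see Section \ref{sec:derived}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] The functor $\Phi$ is fully faithful. Its essential image is the stable subcategory of $\logDM$ generated by $\omega^*\DM_{\le1}$ and $\Log\Ga$.
\item[(ii)] The functor $\Phi$ has a pro-left adjoint
\[
L\Alb^{\log}\colon\logDM\longrightarrow\Pro\cD(\RSC_{\le1}).
\]
It is a pro-left derived functor: for $\cF\in\Sltr$ the pro-object $L\Alb^{\log}(L_\bcube\cF)$ is connective, and taking its $\pi_0$ gives the pro-left adjoint $\Alb^{\log}$ of $\Log\colon\RSC_{\le1}\to\Sltr$.
\item[(iii)] With $j$ induced by $\HI_{\le1}\subset\RSC_{\le1}$, the following square commutes:
\[
\begin{tikzcd}
\cD(\HI_{\le1})\ar[r,"j"]&\Pro\cD(\RSC_{\le1})\\
\DM_{\le1}\ar[u,"L\Alb_{\le1}"]\ar[r,"\omega^*"]&\logDM.\ar[u,"L\Alb^{\log}"']
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

The proof in \cite{BMS} starts from the adjoint. It constructs Albanese varieties with modulus, bounds the cohomological dimension of $\RSC_{\le1}$ with the Breen--Deligne resolution, and resolves log motives by objects admissible for $\Alb^{\log}$. It then computes $L\Alb^{\log}$ on log schemes and on $\Ga$, and obtains full faithfulness at the end.

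We start from full faithfulness, and none of these steps is needed. The category $\cD(\RSC_{\le1})$ is generated by lattices, tori, abelian varieties and $\Ga$, and it suffices to control $\Ext$ groups out of these sheaves in $\Sltr$ (Proposition \ref{prop:key}). For the first three, these groups are summands of the cohomology of a curve. For $\Ga$ they are cohomology groups of $K(\Ga,n)$, which are computed by polynomials. The rest of the theorem is formal.

From the theory of log motives we use only the foundational results (A)--(C) of \S\ref{ssec:log}. The theorem of \cite{ABV} enters only where $\DM_{\le1}$ and $L\Alb$ appear in the statement, and no result of \cite{BMS} is used. As an application we recover their computation of the higher Albanese sheaves (Corollary \ref{cor:compute}). We do not revisit their separate theorems describing $\Alb^{\log}(X)$ by Albanese varieties with modulus and the compact objects by Laumon $1$-motives.

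Several ingredients have a history. Reducing to motives of curves goes back to Voevodsky and Orgogozo \cite{Org}, and is used in \cite[\S5]{BMS} for $\Ext^i(A,\Ga)$ with $A$ an abelian variety. Computing $\Ext$ groups with Eilenberg--MacLane objects is Breen's method \cite{Bre}. The Galois description of correspondences comes from Suslin and Voevodsky \cite{SV}, and \cite{AHPL} uses its qfh form to add transfers to resolutions of group schemes. Testing acyclicity against injective objects is the criterion of \cite[Lemma 2.1.10]{ABV}, and the formal existence of a pro-left adjoint is noted in \cite[Appendix A]{BMS}. For related structure results on algebraic groups and $1$-motivic sheaves, see \cite{Bri} and \cite{Ber}.

\subsection{Outline}
Section \ref{sec:recall} collects the results that we quote. Section \ref{sec:sheaves} shows directly that $\RSC_{\le1}$ is a Grothendieck abelian category. Section \ref{sec:ext} contains the computation of $\Ext$ groups. Section \ref{sec:derived} proves Theorem \ref{thm:main} and gives the application.

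\begin{warning}
An \emph{algebraic group} is always connected and commutative. If $G$ is an algebraic group or a lattice, the letter $G$ also denotes the sheaf $X\mapsto G(X)\otimes\Q$. Complexes are graded cohomologically, and $\pi_i=H^{-i}$. The stable subcategory \emph{generated} by some objects is understood to be closed under colimits. We write $\pro$ for the pro-category of an abelian category and $\Pro$ for that of an $\infty$-category.
\end{warning}

\section{Reciprocity sheaves and log motives}\label{sec:recall}

\subsection{Sheaves with transfers}
Let $\Str$ be the category of Nisnevich sheaves of $\Q$-vector spaces with transfers on smooth $k$-schemes. These are \'etale sheaves, and their Nisnevich and \'etale cohomology agree \cite[14.22, 14.23]{MVW}. The subcategories $\HI\subset\RSC$ of homotopy invariant sheaves and of reciprocity sheaves are stable under subobjects, quotients and direct sums. Moreover, the cohomology of a sheaf in $\HI$ is homotopy invariant. See \cite[Theorem 13.8]{MVW} and \cite[Theorem 0.1]{Sai20}.

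Lattices and algebraic groups lie in $\RSC$ \cite[Corollary 3.2.5]{KSY}, and lattices and semi-abelian varieties lie in $\HI$. Short exact sequences of algebraic groups remain exact in $\Str$, and isogenies become isomorphisms. For a section $a\in F(X)$, we write $\langle a\rangle\subset F$ for the image of the corresponding map $\Qtr(X)\to F$.

\subsection{Log motives}\label{ssec:log}
For a smooth log smooth scheme $X\in\SmlSm$, let $\underline X$ be the underlying scheme and $X^\circ$ the complement of the boundary. Ordinary schemes are given the trivial log structure. Let $\Sltr$ be the category of dividing Nisnevich sheaves of $\Q$-vector spaces with log transfers. The dividing \'etale topology gives the same category by the usual trace argument, since the transpose of a strict finite \'etale map is a log correspondence.

The category $\logDM\subset\cD(\Sltr)$ consists of the $\bcube$-local complexes, where $\bcube=(\PP^1,\infty)$. We write $L_\bcube$ for the localization and $M(X)=L_\bcube\Qltr(X)$. Voevodsky's motive of a smooth scheme $X$ is denoted $M^{\A^1}(X)$. We use the following results.

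\begin{enumerate}
\item[(A)] \cite[4.3.2, 5.1.4, 5.1.8]{BPO}. The functor $\RHom(\Qltr(X),-)$ is dividing Nisnevich cohomology. On sheaves it commutes with direct sums, vanishes in degrees $>\dim\underline X$, and is Nisnevich cohomology if $X=X^\circ$. In particular, every object of $\cD(\Sltr)$ is the limit of its truncations $\tau^{\ge-n}$.
\item[(B)] \cite[Theorem 0.2 and \S6]{Sai23}. There is an exact, fully faithful functor $\Log\colon\RSC\to\Sltr$ whose values are $\bcube$-local. The group $\Log F(X)$ is a subgroup of $F(X^\circ)$, functorially in $F$, and the two are equal if $X=X^\circ$ or $F\in\HI$. Moreover $\Log\Ga(X)=\cO(\underline X)$ \cite[Corollary 6.8]{RS}.
\item[(C)] \cite[8.2.11, 8.2.12, 8.2.16]{BPO}. The right derived functor of $F\mapsto(X\mapsto F(X^\circ))$ restricts to a fully faithful functor $\omega^*\colon\DM\to\logDM$. It is right adjoint to the functor $M(X)\mapsto M^{\A^1}(X^\circ)$, and the unit $M(X)\to\omega^*M^{\A^1}(X)$ is invertible for a smooth proper scheme $X$. It is $t$-exact for the standard $t$-structures \cite[Proposition 5.12]{BM}.
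\end{enumerate}
For a smooth scheme $X$ and $F\in\RSC$, (A) and (B) give
\begin{equation}\label{eq:coh}
\Hom(M(X),\Log F[i])=H^i_\Nis(X,F).
\end{equation}

\begin{lemma}\label{lem:formal}
The functor $\Log$ commutes with direct sums. If $K$ is a complex of reciprocity sheaves, then $\Log K$ is $\bcube$-local. If its terms lie in $\HI$, the natural map $\Log K\to\omega^*K$ is an equivalence.
\end{lemma}
\begin{proof}
Both $\bigoplus\Log F_\alpha(X)$ and $\Log(\bigoplus F_\alpha)(X)$ are subgroups of $\bigoplus F_\alpha(X^\circ)$. They coincide, by functoriality for the inclusions and the projections. The second assertion follows from (B) and the hypercohomology spectral sequence, which converges by (A). The map in the third is a transformation between $t$-exact functors and is invertible on sheaves, so it is invertible on all cohomology sheaves.
\end{proof}

\subsection{Motives of curves}

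\begin{lemma}\label{lem:curves}
The following hold in $\logDM$.
\begin{enumerate}
\item[(a)] If $L$ is a lattice, $\Log L$ is a summand of $M(S)$ for some finite \'etale $k$-scheme $S$.
\item[(b)] If $T$ is a torus, $\Log T[1]$ is a summand of $M(\PP^1_S)$ for some such $S$.
\item[(c)] If $A$ is an abelian variety, there are a smooth projective curve $C$ and a morphism $f\colon C\to A$ such that the map $M(C)\to\Log A$ classified by $f$ is a split epimorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
By (C) and Lemma \ref{lem:formal} we may work in $\DM$. By Maschke's theorem, $L$ is a summand of some $\Qtr(S)$, and $T$ is a summand of some Weil restriction $R_{S/k}\Gm$. Since $M^{\A^1}(\PP^1_S)=\Qtr(S)\oplus R_{S/k}\Gm[1]$, this proves (a) and (b).

For (c), choose a smooth projective geometrically connected curve $C$ whose Jacobian $J$ surjects onto $A$ \cite[Theorem 10.1]{Mil}. Choose a divisor $D$ of degree $m>0$ on $C$, and consider
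\[
M^{\A^1}(C)\longrightarrow\Pic_{C/k}\longrightarrow J\longrightarrow A .
\]
The first map is classified by the diagonal. Its fibre is $\Gm[1]$ by \cite[Theorem 3.4.2]{Voe}, and this fibre is split off by any finite map $C\to\PP^1$. The second map is $E\mapsto mE-\deg(E)D$, which restricts to $m$ on $J$. The third is split by Poincar\'e's reducibility theorem. So all three are split epimorphisms, and their composite is classified by a morphism $C\to A$.
\end{proof}

\section{\texorpdfstring{$1$}{1}-reciprocity sheaves}\label{sec:sheaves}

Call a sheaf \emph{elementary} if it is a lattice, a torus, an abelian variety or $\Ga$. The next result is the analogue of \cite[Lemma 1.3.4]{ABV}.

\begin{prop}\label{prop:structure}
The objects of $\RSC_{\le1}$ are the quotients of direct sums of lattices and algebraic groups. This category is stable under subobjects, quotients and direct sums in $\Str$. In particular, it is a Grothendieck abelian category contained in $\RSC$, and $\cD(\RSC_{\le1})$ is generated by the elementary sheaves.
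\end{prop}

\begin{lemma}\label{lem:generated}
Let $Y$ be a smooth connected scheme and $d\colon Y\to G$ a morphism to an algebraic group, whose image contains $0$. Then $\langle d\rangle$ is the sheaf of an algebraic subgroup $H\subset G$.
\end{lemma}
\begin{proof}
The Galois group permutes the components of $Y_{\bar k}$ transitively, so the image of each component contains $0$. By \cite[Proposition I.2.2]{Bor}, these images generate a connected closed subgroup $H$, and
\[
s\colon Y^n\times Y^n\to H,\qquad (y,y')\mapsto\textstyle\sum_i\bigl(d(y_i)-d(y'_i)\bigr)
\]
is surjective for large $n$. The subgroup $H$ is Galois stable, hence defined over $k$, and clearly $\langle d\rangle\subset H$.

By generic smoothness, $s$ is smooth over a dense open $U\subset H$. The composite $s^{-1}(U)\times s^{-1}(U)\to U\times U\xrightarrow{+}H$ is smooth and surjective, so it has sections \'etale locally. Thus $\mathrm{id}_H$ is, \'etale locally, a linear combination of pullbacks of $d$. It is therefore a section of $\langle d\rangle$, and $H\subset\langle d\rangle$.
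\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Let $\mathcal A$ be the class of quotients of direct sums of lattices and algebraic groups. It is stable under quotients and direct sums. To prove stability under subobjects, take preimages: it suffices to treat a subsheaf $F$ of such a direct sum. Now $F$ is the sum of the sheaves $\langle a\rangle$, for $a\in F(X)$ with $X$ connected. Each $a$ lies in a finite subsum $G\oplus L$, with $G$ an algebraic group and $L$ a lattice. After replacing $a$ by a multiple, its first component is a morphism $X\to G$.

Choose a closed point $x\in X$, and let $Y$ be the connected component of $X\times_kx$ containing the diagonal point. Let $p\colon Y\to X$ and $q\colon Y\to x$ be the projections. The section $d=p^*a-q^*(a|_x)$ vanishes at the diagonal point. As $Y$ is connected, its component in $L$ is zero, so Lemma \ref{lem:generated} applies to $d$. Since $p$ is an \'etale cover,
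\[
\langle a\rangle=\langle d\rangle+\langle a|_x\rangle .
\]
The first term is an algebraic group and the second is a quotient of the lattice $\Qtr(x)$. Hence $F\in\mathcal A$.

It follows that every object of $\mathcal A$ is the cokernel of a map between direct sums of lattices and algebraic groups, so $\mathcal A=\RSC_{\le1}$. The derived category of a Grothendieck category is generated by any family of generators. By Chevalley's theorem, every algebraic group is an extension of an abelian variety by a group $T\times\Ga^r$ with $T$ a torus. This gives the last assertion.
\end{proof}

If $V$ is a $k$-vector space, then $V\otimes_k\Ga$ is a direct sum of copies of $\Ga$. Additive polynomials are linear in characteristic zero, so $\Hom(\Ga,V\otimes_k\Ga)=V$.

\begin{lemma}\label{lem:evaluation}
Let $F\in\RSC_{\le1}$ and $V=\Hom(\Ga,F)$. The kernel and the cokernel of the evaluation map $V\otimes_k\Ga\to F$ lie in $\HI$.
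\end{lemma}
\begin{proof}
A map from an algebraic group to $F$ sends the unipotent part into the image of the evaluation map. So the cokernel is a quotient of a direct sum of lattices and semi-abelian varieties, and lies in $\HI$. The kernel $N$ lies in $\RSC_{\le1}$ by Proposition \ref{prop:structure}, and $\Hom(\Ga,N)=0$. Thus $N$ is the cokernel of its own evaluation map, and lies in $\HI$ as well.
\end{proof}

\section{Extensions of \texorpdfstring{$1$}{1}-reciprocity sheaves}\label{sec:ext}

Put $\Ext^i_{\log}(P,F)=\Ext^i_{\Sltr}(\Log P,\Log F)$. This section is devoted to the following statement.

\begin{prop}\label{prop:key}
Let $P$ be elementary and $F\in\RSC_{\le1}$. Then $\Ext^i_{\log}(P,F)=0$ for $i\ge2$. Moreover, $\Ext^1_{\log}(P,F)=0$ if $P$ is not an abelian variety, or if $F$ is injective in $\RSC_{\le1}$.
\end{prop}

By Lemma \ref{lem:curves} and \eqref{eq:coh}, the group $\Ext^i_{\log}(P,F)$ is, functorially in $F$, a summand of
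\begin{equation}\label{eq:summand}
H^i_\Nis(S,F),\qquad H^{i+1}_\Nis(\PP^1_S,F),\qquad H^i_\Nis(C,F)
\end{equation}
when $P$ is a lattice, a torus or an abelian variety respectively. Nisnevich cohomology vanishes above the dimension. This settles the case of lattices and tori, and that of abelian varieties for $i\ge2$. The remaining cases are Lemmas \ref{lem:Ga} and \ref{lem:abelian}.

\subsection{The additive group}
Fix $n\ge1$. For a $\Q$-vector space $R$, let $K(R,n)$ be the simplicial group corresponding to $R[n]$ under the Dold--Kan equivalence. Its terms are finite powers of $R$, and its structure maps are integer matrices. Its rational homology is the free graded-commutative algebra on $R$ in degree $n$. Hence the map
\[
\theta_R\colon\Q[K(R,n)]\longrightarrow\Q\oplus K(R,n),\qquad[x]\mapsto(1,x),
\]
is an isomorphism on $\pi_j$ for $j<2n$. The target has $\pi_{2n}=0$, so the cone of $\theta_R$ has $\pi_j=0$ for $j\le2n$. The same matrices define a simplicial group scheme $K_\bullet=K(\Ga,n)$, whose terms are affine spaces.

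\begin{lemma}\label{lem:EM}
For $F\in\RSC$ and $0\le i<n$, we have $\Ext^i_{\log}(\Ga,F)\cong H^{n+i}_\Nis(K_\bullet,F)$.
\end{lemma}
\begin{proof}
The sections $(1,\mathrm{id})$ over the schemes $K_r$ define a map of complexes
\[
\theta\colon\Qltr(K_\bullet)\longrightarrow\Q\oplus\Log K_\bullet\simeq\Q\oplus\Log\Ga[n].
\]
We evaluate it, before sheafification, on $X\in\SmlSm$ with $\underline X=\Spec R_0$ affine and connected. Let $R$ be the integral closure of $R_0$ in an algebraic closure of its fraction field, and let $\Gamma$ be the Galois group.

Since $\A^d$ has trivial log structure, log correspondences from $X$ to $\A^d$ are finite correspondences from $\underline X$ to $\A^d$. Taking geometric generic fibres identifies the prime ones with the $\Gamma$-orbits in $R^d$. So the rational correspondences form the space $\Q[R^d]^\Gamma$, compatibly with linear maps of affine spaces. By (B) and the normality of $R_0$, we have $\Log\Ga^d(X)=(R^d)^\Gamma$. The transfers of $\Ga$ are traces, so $\theta(X)$ is the map induced by $\theta_R$ on $\Gamma$-invariants.

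Taking invariants is exact on discrete $\Q[\Gamma]$-modules. Therefore the cone of $\theta$ has $\pi_j=0$ for $j\le2n$, and $\theta$ induces an isomorphism on $\Hom(-,\Log F[j])$ for $j<2n$. Take $j=n+i$, and note that the summand $\Q$ contributes $H^{n+i}_\Nis(\Spec k,F)=0$.
\end{proof}

\begin{lemma}\label{lem:Ga}
For $F\in\RSC_{\le1}$ and $i>0$, we have $\Ext^i_{\log}(\Ga,F)=0$.
\end{lemma}
\begin{proof}
If $F\in\HI$ or $F=V\otimes_k\Ga$, then $F$ has no higher cohomology on affine spaces. For $n>i\ge0$, Lemma \ref{lem:EM} then identifies $\Ext^i_{\log}(\Ga,F)$ with $H^{n+i}$ of the cosimplicial group $F(K_\bullet)$.

If $F\in\HI$, this cosimplicial group is constant, so $\Ext^i_{\log}(\Ga,F)=0$ for all $i\ge0$.

If $F=V\otimes_k\Ga$, it is $V\otimes_k\bigoplus_d\Sym^dW$, where $W$ is the cosimplicial space of linear forms on $K_\bullet$. The cohomology of $W$ is concentrated in degree $n$. By the Eilenberg--Zilber and K\"unneth theorems, that of $W^{\otimes d}$ is concentrated in degree $dn$, and so is that of its summand $\Sym^dW$. Thus $H^{n+i}$ vanishes for $0<i<n$.

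For general $F$, Lemma \ref{lem:evaluation} and the first case show that the evaluation map $V\otimes_k\Ga\to F$ induces an isomorphism on all $\Ext^i_{\log}(\Ga,-)$. The second case concludes the proof.
\end{proof}

\subsection{Abelian varieties}
Let $A$ be an abelian variety.

\begin{lemma}\label{lem:torsor}
Let $B$ be an affine algebraic group and $e\in\Ext^1_{\log}(A,B)$. There is a closed embedding of algebraic groups $B\to G$ that kills $e$.
\end{lemma}
\begin{proof}
Let $\alpha\colon M(A)\to\Log A$ classify $\mathrm{id}_A$. It is a split epimorphism, because the map of Lemma \ref{lem:curves}(c) factors through it. Hence
\[
\alpha^*\colon\Ext^1_{\log}(A,F)\longrightarrow H^1_\Nis(A,F)
\]
is injective for every $F\in\RSC$. Let $m,p_1,p_2\colon A\times A\to A$ be the sum and the projections. By \eqref{eq:coh} we have $\alpha m=\alpha p_1+\alpha p_2$, so $m^*-p_1^*-p_2^*$ kills $\alpha^*e$. The group $H^1_\Nis(A,B)$ is the rationalization of the group of \'etale $B$-torsors on $A$. After replacing $e$ by a nonzero multiple, $\alpha^*e$ is therefore the class of a torsor $G\to A$ with $m^*G\cong p_1^*G+p_2^*G$.

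Such a torsor is an extension of algebraic groups. We recall the argument of \cite[VII, Th\'eor\`eme 5]{Ser}, which works over $k$. The torsor is a scheme since $B$ is affine. The isomorphism is a map $\mu\colon G\times G\to G$ over $m$ with $\mu(x+b,y+b')=\mu(x,y)+b+b'$. There is a unique point $o$ above $0\in A$ with $\mu(o,o)=o$, and by uniqueness it is rational. The failures of the unit, commutativity and associativity laws are morphisms $A^r\to B$ that vanish at the origin. They are zero, since $A$ is proper and $B$ is affine. Inverses exist because $(x,y)\mapsto(x,\mu(x,y))$ is a map of torsors over an automorphism of $A\times A$.

The class of the torsor $G$ is the boundary of $\mathrm{id}_A$ for the sequence $0\to B\to G\to A\to0$, so it dies in $H^1_\Nis(A,G)$. By the injectivity of $\alpha^*$, the class $e$ dies in $\Ext^1_{\log}(A,G)$.
\end{proof}

\begin{lemma}\label{lem:abelian}
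If $I$ is injective in $\RSC_{\le1}$, then $\Ext^1_{\log}(A,I)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:summand}, the functor $E=\Ext^1_{\log}(A,-)$ on $\RSC_{\le1}$ is a summand of $H^1_\Nis(C,-)$. So it is right exact and commutes with direct sums. It also vanishes on lattices and abelian varieties. Indeed, by the valuative criterion their restrictions to $C_\Nis$ are direct images from the generic point, and such sheaves have no higher Nisnevich cohomology.

By Proposition \ref{prop:structure}, any $e\in E(I)$ therefore comes from an algebraic group mapping to $I$. By Chevalley's theorem it comes from the affine part of this group. So $e=u_*e'$, with $B$ an affine algebraic group, $u\colon B\to I$ and $e'\in E(B)$. Choose an embedding $B\to G$ killing $e'$, by Lemma \ref{lem:torsor}. Since $I$ is injective, $u$ extends to $G$. Hence $e=0$.
\end{proof}

This completes the proof of Proposition \ref{prop:key}.

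\section{The derived Albanese functor}\label{sec:derived}

Let $\iota\colon\cD(\HI_{\le1})\to\cD(\RSC_{\le1})$ be induced by the inclusion. By Lemma \ref{lem:formal}, the functor $\Phi$ preserves colimits, and
\begin{equation}\label{eq:compat}
\Phi K\simeq\Log K,\qquad\Phi\circ\iota\simeq\omega^*\circ i_{\le1}.
\end{equation}

\subsection{Logarithmic $1$-motivic complexes}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Since $\Phi$ preserves colimits, Proposition \ref{prop:structure} reduces full faithfulness to the bijectivity of
\begin{equation}\label{eq:ff}
\Hom_{\cD(\RSC_{\le1})}(P,K)\longrightarrow\Hom_{\cD(\Sltr)}(\Log P,\Log K)
\end{equation}
for $P$ elementary and $K$ an arbitrary complex. We may assume that $K$ is K-injective with injective terms \cite[Tag 079P]{Stacks}. The left-hand side is then $H^0$ of the complex $\Hom(P,K^\bullet)$.

Consider the sequence of stupid truncations $0\to K'\to K\to K''\to0$, with $K'$ in degrees $\ge-3$ and $K''$ in degrees $\le-4$. By the first part of Proposition \ref{prop:key}, each complex $\RHom(\Log P,\tau^{\ge-n}\Log K'')$ has cohomology in degrees $\le-3$. By (A), their limit is $\RHom(\Log P,\Log K'')$, which therefore has cohomology in degrees $\le-2$. So we may replace $K$ by $K'$ on the right-hand side of \eqref{eq:ff}.

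The complex $\Log K'$ is bounded below, and its terms are acyclic for $\Hom(\Log P,-)$ by Proposition \ref{prop:key}. As $\Log$ is fully faithful on sheaves, the right-hand side of \eqref{eq:ff} is thus also $H^0$ of $\Hom(P,K^\bullet)$. This proves full faithfulness.

The essential image of $\Phi$ is now the subcategory generated by the objects $\Log P$ with $P$ elementary. By \eqref{eq:compat}, it contains $\omega^*\DM_{\le1}=\Phi\iota\,\cD(\HI_{\le1})$. The latter contains $\Log P$ for every elementary $P$ other than $\Ga$, which gives the stated description.
\end{proof}

\subsection{The pro-left adjoint}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
For a presentable $\infty$-category $\mathcal C$, the category $\Pro\mathcal C$ is opposite to that of accessible left exact functors from $\mathcal C$ to spaces \cite[\S2]{Hoy}. For $M\in\logDM$, the functor $K\mapsto\Map(M,\Phi K)$ is accessible and left exact, since $\Phi$ is exact and preserves colimits. It is therefore a pro-object $L\Alb^{\log}(M)$, functorial in $M$. This is the pro-left adjoint.

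Let $\cF\in\Sltr$ and write $L\Alb^{\log}(L_\bcube\cF)=\plim K_\alpha$. By \eqref{eq:compat},
\[
\varinjlim\Map(K_\alpha,K)\simeq\Map_{\cD(\Sltr)}(\cF,\Log K).
\]
Since $\Log$ is exact, the right-hand side is contractible when $K$ lies in degrees $\ge1$. Hence $\plim\tau^{\ge1}K_\alpha=0$, and we may take all $K_\alpha$ connective. For $F\in\RSC_{\le1}$ we then obtain
\[
\varinjlim\Hom(\pi_0K_\alpha,F)=\Hom(\cF,\Log F).
\]
So $\cF\mapsto\plim\pi_0K_\alpha$ is pro-left adjoint to $\Log$, and (ii) is proved.

By (i), the composite $L\Alb^{\log}\circ\Phi$ is the constant pro-object functor $c$. On $\DM_{\le1}$ we have $i_{\le1}\circ L\Alb_{\le1}\simeq\mathrm{id}$, so \eqref{eq:compat} gives
\[
L\Alb^{\log}\circ\omega^*\simeq L\Alb^{\log}\circ\Phi\circ\iota\circ L\Alb_{\le1}\simeq c\circ\iota\circ L\Alb_{\le1}=j\circ L\Alb_{\le1}.\qedhere
\]
\end{proof}

\subsection{Some computations}
This subsection is not needed for Theorem \ref{thm:main}. It uses three further published results.
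\begin{itemize}
\item For a smooth scheme $Y$ there is a cofibre sequence $\NS^*(Y)[1]\to L\Alb M^{\A^1}(Y)\to\bAlb_Y$. Here $\NS^*(Y)$ is the torus dual to the N\'eron--Severi group, and $\bAlb_Y$ is the semi-abelian Albanese scheme \cite[Theorem 9.2.2]{BVK}.
\item For $X\in\SmlSm$, the cohomology of $\Log\Ga$ on $X$ is $R\Gamma(\underline X,\cO)$ \cite[Theorem 9.7.1]{BPO}.
\item For $Y$ smooth, proper and geometrically connected, the Albanese map induces an isomorphism $\Ext^1(\bAlb^0_Y,\Ga)\cong H^1(Y,\cO)$; see \cite[VII, Th\'eor\`eme 7]{Ser}.
\end{itemize}
If $H=\varinjlim H_\alpha$ is a filtered colimit of finite-dimensional $k$-vector spaces, put $H^\vee=\plim H_\alpha^\vee$. This pro-vector space depends only on $H$.

\begin{cor}[{\cite[Theorem 1.3]{BMS}}]\label{cor:compute}
Let $X\in\SmlSm$ be geometrically connected, and let $\overline X$ be a smooth compactification of $\underline X$. Then
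\[
\pi_iL\Alb^{\log}M(X)\cong
\begin{cases}
H^i(\underline X,\cO)^\vee\otimes_k\Ga& i\ge2,\\
\coker\bigl(H^1(\overline X,\cO)\to H^1(\underline X,\cO)\bigr)^\vee\otimes_k\Ga\ \oplus\ \NS^*(X^\circ)& i=1,\\
\Alb^{\log}(\Qltr(X))& i=0,\\
0& i<0.
\end{cases}
\]
\end{cor}

When $\overline X\setminus\underline X$ is the support of a divisor $D$, writing $H^i(\underline X,\cO)=\varinjlim H^i(\overline X,\cO(nD))$ gives the form stated in \cite{BMS}.

\begin{proof}
The cases $i\le0$ are part of Theorem \ref{thm:main}(ii). By Theorem \ref{thm:main}(i) and Proposition \ref{prop:key}, tori and $\Ga$ are projective in $\RSC_{\le1}$. For $K\in\cD(\RSC_{\le1})$, let $K^{\A^1}$ be the cone of $\Hom(\Ga,K)\otimes_k\Ga\to K$. This functor preserves colimits, kills $\Ga$ and fixes the other elementary sheaves. So it takes values in the image of $\iota$, which is fully faithful by \eqref{eq:compat}. It is left adjoint to $\iota$, because $\Hom(\Ga,-)$ vanishes on $\HI_{\le1}$.

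Apply this levelwise to $P=L\Alb^{\log}M(X)$. By \eqref{eq:compat} and the adjunction in (C), $P^{\A^1}$ is the constant pro-object $Q=L\Alb M^{\A^1}(X^\circ)$. We obtain a cofibre sequence
\begin{equation}\label{eq:triangle}
U\otimes_k\Ga\longrightarrow P\longrightarrow Q,\qquad U\in\Pro\cD(k).
\end{equation}

Let $W\in\cD(k)$. For a torus $T$, projectivity gives $\RHom(T,W\otimes_k\Ga)=0$. The fibre of $Q\to\bAlb_{\overline X}\cong\Q\oplus\bAlb^0_{\overline X}$ has only tori as homotopy sheaves. Using \eqref{eq:summand} for the vanishing of higher $\Ext$ groups and for compatibility with direct sums, we find
\[
\RHom(Q,W\otimes_k\Ga)\simeq\tau^{\le1}R\Gamma(\overline X,\cO)\otimes_kW .
\]
By adjunction, $\RHom(P,W\otimes_k\Ga)\simeq R\Gamma(\underline X,\cO)\otimes_kW$. The map between the two is restriction, because the Albanese map $M(X)\to\Log\bAlb_{\overline X}$ factors through $M(\overline X)$. Let $Z$ be the cone of $\tau^{\le1}R\Gamma(\overline X,\cO)\to R\Gamma(\underline X,\cO)$. Then \eqref{eq:triangle} gives $\RHom_k(U,W)\simeq Z\otimes_kW$, so $\pi_iU\cong H^i(Z)^\vee$.

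For $i\ge2$ we have $\pi_iQ=0$, and the long exact sequence of \eqref{eq:triangle} gives the result. Finally, $\NS^*(X^\circ)[1]\to Q$ lifts to $P$, since $\RHom(\NS^*(X^\circ),U\otimes_k\Ga)=0$. The lift shows that
\[
0\to\pi_1U\otimes_k\Ga\to\pi_1P\to\NS^*(X^\circ)\to0
\]
is split exact, which gives the case $i=1$.
\end{proof}

\end{document}
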